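\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\pmin}{p_{\min}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\fmax}{f_{\max}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\err}{err}

\title{The Sharp Complexity-Approximation Trade-off\\ in Exchange Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milionis, Moallemi and Roughgarden proved that an exchange needs $\Theta(\epsilon^{-p})$ basis
functions to approximate every bounded demand curve to relative error $\epsilon/2$ in a weighted
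$\ell_p$ distance. Their upper and lower bounds differ by a factor of $4^p$. This paper closes the gap
for every $1\le p<\infty$ and every weight function. The minimum exchange complexity is
$(1+O_p(\epsilon))\,\epsilon^{-p}/N_p$, where $N_p$ is an explicit expected sum along a multiplicative
random walk. We have $N_2=\frac92-4\ln2$, and $p\ln 2\le N_p\le(p+1)\ln2$ in general. If approximating
curves must stay in the range of the curves they approximate, we determine the minimum complexity to
within one basis function for every $\epsilon$.

The optimum is attained by a new mechanism. Asymptotically, limit order books need $N_p$ times as many
basis functions, so they are optimal only for $p=1$. Under a log-uniform weight, Uniswap v3 needs
$2N_p/(p+1)$ times as many, a factor that never exceeds $2\ln 2$.
\end{abstract}

\section{Introduction}

An exchange offers its liquidity providers (LPs) a menu of primitive positions. In a limit order book
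(LOB) these are limit orders at the allowed ticks. In the automated market maker Uniswap v3 \cite{v3}
they are constant product curves confined to short price intervals. A longer menu lets LPs express
their preferences more closely, but it takes more storage, which is costly on a blockchain.

Milionis, Moallemi and Roughgarden \cite{MMR} formalized this trade-off and found its order of
magnitude. Suppose that demand curves take values in an interval of length $\Delta$. Their proofs show
that a LOB with $n$ ticks has worst-case $\ell_p$ error at most $\frac\Delta2n^{-1/p}$, and that every
mechanism with $n$ primitive positions has error at least $\frac\Delta8(n+3)^{-1/p}$. The number of
positions needed for a given error is thus known up to a factor of $4^p$. At this resolution, LOBs,
Uniswap v3 and the best possible mechanism cannot be told apart.

In this paper we find the exact constant, and a mechanism that attains it. Our contributions are the
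following.
\begin{enumerate}
\item We construct a \textbf{new mechanism}, the renewal exchange, which has complexity $n$ and error
at most $\frac\Delta2(1+N_p(n-1))^{-1/p}$ (see Sections~\ref{sec:model} and~\ref{sec:examples}).
\item We prove a \textbf{matching lower bound} for all mechanisms, so that the optimal error is
asymptotic to $\frac\Delta2(N_pn)^{-1/p}$. For $p=2$ this is $\Delta/\sqrt{(18-16\ln2)\,n}$ (see
Section~\ref{sec:tradeoffs}).
\item For approximations that respect the range of the demand curves, we obtain an \textbf{exact
result for every $n$}. The renewal exchange is optimal among mechanisms that allow a constant demand
curve, and it is within one basis function of optimal among all mechanisms (see
Section~\ref{sec:tradeoffs}).
\item We compute the \textbf{sharp constant for Uniswap v3}. For every $p>1$ it is strictly better than
that of LOBs and strictly worse than the optimum (see Section~\ref{sec:v3}).
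\end{enumerate}

\subsection{Literature Review}

The model, the notion of exchange complexity and the rate $\Theta(\epsilon^{-p})$ are due to
\cite{MMR}, where Uniswap v3 is also shown to attain this rate. We know of no later improvement of
those bounds. Other work on market maker design optimizes a single curve for given beliefs about prices
or traders \cite{Goyal,Myerson}, whereas the object optimized here is the menu.

In approximation theory, the problem is a constrained $n$-width of the class of monotone functions.
Without constraints one obtains, essentially, the Kolmogorov widths of the Sobolev class $W_1^1$ in
$L_p$. For $p=1$ these are classical (see \cite{Pinkus}) and have the same leading constant as ours, so
the constant is new only for $p>1$. For $p>2$ they have order $n^{-1/2}\log n$, by work of Kulanin and
Malykhin (see \cite{Malykhin}). This is much smaller than $n^{-1/p}$, so our lower bound cannot follow
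from a count of dimensions.

Shape-preserving widths \cite{KL,Konovalov} require the approximating function to be monotone, but
not the basis functions, and the cited results concern orders of magnitude. Closer to our setting are
the barycentric widths studied by Dusson, Marcati and Penka \cite{DMP}, which measure approximation in
$L_2$ by convex hulls of monotone functions. They compare the decay of these widths with that of greedy
algorithms.

Our proofs use three standard devices: the last-exit identity of renewal theory \cite{Feller}, a
perturbation argument for minimax problems in the style of Danskin \cite{Danskin}, and the level-set
argument familiar from isotonic regression. We prove what we need of each.

\section{Model}
\label{sec:model}

\subsection{Model Primitives}

We use the framework of \cite{MMR}. Prices are denoted by $s\in[\pmin,\pmax]$, where $\pmin>0$, and
$p\in[1,\infty)$ is the exponent of the norm. A \textbf{demand curve} is a non-increasing function
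$g\colon[\pmin,\pmax]\to[0,\infty)$, which gives an LP's holdings of the risky asset at each price. An
\textbf{exchange mechanism} is a set $\calG$ of demand curves, and $\cone(\calG)$ is the set of their
finite non-negative linear combinations. The \textbf{exchange complexity} of $\calG$ is the least
number of demand curves, called basis functions, that generate $\cone(\calG)$. We fix an arbitrary
probability density $w$ on $[\pmin,\pmax]$, the weight function, and put
$W(s)=\int_s^{\pmax}w$.

\subsection{The Constant $N_p$}
\label{subsec:constant}

Let $\xi_1,\xi_2,\dots$ be independent random variables in $[0,1]$ with $\Pr(\xi_i>b)=(1-b)^{p-1}$ for
$0\le b<1$. Consider the decreasing random walk
\[
Z_0=1,\qquad Z_i=\frac{Z_{i-1}}{1+\xi_i}.
\]
Let $\sigma=\sum_{i\ge0}\Pr(Z_i\in\cdot\,)$ be its expected occupation measure on $(\frac12,1]$. This
measure is finite, because $-\ln Z_i$ is a renewal process. It consists of a unit atom at $1$ and a
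density $\theta$ on $(\frac12,1)$, with $\theta=0$ if $p=1$. Define
\begin{equation}
\label{eq:N}
N_p=\int\bigl(1-(2-2z)^p\bigr)\,\sigma(dz)=\mathbb E\sum_{i\ge0}\bigl(1-(2-2Z_i)^p\bigr)_+ .
\end{equation}

Let $p>1$ and $u\in[\frac12,1]$. Almost surely there is exactly one $i$ with $Z_i\ge u>Z_{i+1}$.
Summing over $i$ gives the last-exit identity
\begin{equation}
\label{eq:renewal}
\int_{[u,1]}(2-z/u)^{p-1}\,\sigma(dz)=1 .
\end{equation}
Conditioning on the previous position of the walk and using \eqref{eq:renewal}, we also get
\begin{equation}
\label{eq:theta}
\theta(u)=\int_{[u,1]}(p-1)(2-z/u)^{p-2}\frac z{u^2}\,\sigma(dz)\ \ge\ \frac{p-1}u
\qquad(\tfrac12<u<1).
\end{equation}

For any $p\ge1$, let $\mu$ be the measure on $[0,1]$ with density $\theta(\max\{z,1-z\})$ and an atom
of mass $2-2D$ at $\frac12$, where $D=\int(2-2z)^p\,\sigma(dz)$. It is symmetric about $\frac12$. Put
\[
\psi(u)=\min\{|u|,|1-u|\}^p\quad(u\in\R),\qquad
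\phi(\lambda)=\begin{cases}\lambda^p,&0\le\lambda\le\frac12,\\
2^{1-p}-(1-\lambda)^p,&\frac12\le\lambda\le1.\end{cases}
\]
Note that $\psi\le\phi$ on $[0,1]$ and that $\phi(\lambda)+\phi(1-\lambda)=2^{1-p}$.

\begin{proposition}[Equalization]
\label{prop:equal}
The measure $\mu$ is non-negative, has total mass $2N_p$, and satisfies
$\int\psi(\lambda z)\,\mu(dz)=\phi(\lambda)$ for all $\lambda\in[0,1]$.
\end{proposition}

\begin{proposition}[Size of $N_p$]
\label{prop:size}
We have $N_1=\lim_{p\downarrow1}N_p=1$ and $N_2=\frac92-4\ln2\approx1.727$. For all $p\ge1$,
$p\ln2\le N_p\le(p+1)\ln2$. For all $p>1$, $N_p>(p+1)/2$.
\end{proposition}

Both propositions are proved in Appendix~\ref{app}.

\section{Exchange Complexity \& Examples}
\label{sec:examples}

We compare three mechanisms of complexity $n\ge1$. In this section $k=n-1$.

\paragraph{LOBs} There are $n$ ticks. Each basis function drops from $1$ to $0$ at one of them.

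\paragraph{Uniswap v3} For $n\ge2$, let $t_i=\pmin(\pmax/\pmin)^{i/k}$ for $0\le i\le k$. As in
\cite{MMR}, the mechanism $\calU_n$ is generated by the constant $1$ and one function for each interval
$[t_i,t_{i+1}]$. That function equals $s^{-1/2}-t_{i+1}^{-1/2}$ on the interval and is extended
continuously by constants on both sides.

\paragraph{The renewal exchange} Let $h=1/(2N_pk+2)$ and $a_j=h+2N_phj$ for $0\le j\le k$. These points
divide $[0,1]$ into $k$ cells of length $2N_ph$ and two margins of length $h$. Let $F_0=1$. For
$1\le j\le k$, let $F_j=0$ on $[0,a_{j-1}]$, let $F_j=1$ on $[a_j,1]$, and let
\[
F_j(x)=\min\{z: h\,\mu([0,z])\ge x-a_{j-1}\}\qquad(a_{j-1}<x<a_j).
\]
Thus $F_j$ is non-decreasing and maps Lebesgue measure on the $j$th cell to $h\mu$. The
\textbf{renewal exchange} $\calR_n$ is generated by the $n$ demand curves
$F_0\circ W,\dots,F_k\circ W$.

For $p=1$ the non-constant basis functions are limit orders. For $p>1$ each one sells half of its
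holdings gradually, pauses, and then sells the other half. For example, if $p=2$ then
$\theta(z)=z^{-3}$, and
\[
F_j(x)=\bigl(1+2(a_j-x)/h\bigr)^{-1/2}\qquad(a_j-\tfrac32h\le x\le a_j).
\]
In this case $F_j=\frac12$ on a central interval of length $(6-8\ln2)h$, and the rest of the graph is
obtained by reflection through its center.

\section{Complexity -- Approximation Trade-offs}
\label{sec:tradeoffs}

\subsection{Notions of Approximation}

Fix $0\le\fmin<\fmax$ and write $\Delta=\fmax-\fmin$. Let $\calF$ be the set of demand curves with
values in $[\fmin,\fmax]$, and let $d(f,g)=(\int w\,|f-g|^p)^{1/p}$. We consider two quantities:
\[
\err(\calG)=\sup_{f\in\calF}\ \inf_{g\in\cone(\calG)}d(f,g),\qquad
\err_\calF(\calG)=\sup_{f\in\calF}\ \inf_{g\in\cone(\calG)\cap\calF}d(f,g).
\]
The first is the \textbf{approximation error} of \cite{MMR}. The second, the \textbf{in-range error},
applies when $\fmin$ and $\fmax$ are hard limits on an LP's holdings. Clearly
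$\err(\calG)\le\err_\calF(\calG)$.

\subsection{Upper and Lower Bounds}

The following results hold for every $p\in[1,\infty)$, every weight function and every $n\ge1$.

\begin{theorem}[Upper bound]
\label{thm:upper}
The renewal exchange satisfies
\[
\err(\calR_n)\le\err_\calF(\calR_n)\le\frac\Delta2\bigl(1+N_p(n-1)\bigr)^{-1/p}.
\]
\end{theorem}

\begin{theorem}[Lower bound]
\label{thm:lower}
Every exchange mechanism $\calG$ of complexity at most $n$ satisfies
\begin{align}
\err(\calG)&\ge\frac\Delta2\cdot\frac{N_p^{-1/p}}{n^{1/p}+2^{1/p}},\label{eq:lowA}\\
\err(\calG)&\ge\frac\Delta2\bigl(2(p+1)n\bigr)^{-1/p},\label{eq:lowB}\\
\err_\calF(\calG)&\ge\frac\Delta2\bigl(1+N_pn\bigr)^{-1/p}.\label{eq:lowC}
\end{align}
If $\cone(\calG)$ contains a positive constant function, then \eqref{eq:lowC} holds with $n-1$ in place
of $n$.
\end{theorem}

The last statement matches Theorem~\ref{thm:upper} exactly. Bound \eqref{eq:lowA} matches it
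asymptotically, and \eqref{eq:lowB} is useful when $p$ is large compared with $\ln n$. By
Proposition~\ref{prop:size} we have $(2N_p)^{1/p}<3$ and $2(p+1)\le4N_p$, so solving for $n$ gives the
following.

\begin{corollary}[Sharp trade-off]
\label{cor}
For $0<\epsilon<1$, let $n(\epsilon)$ be the least complexity of a mechanism with
$\err\le\epsilon\Delta/2$, and define $n_\calF(\epsilon)$ in the same way from $\err_\calF$. Then
\[
\frac{\max\{(1-3\epsilon)_+^p,\frac14\}}{N_p\,\epsilon^p}\le n(\epsilon)\le\frac1{N_p\,\epsilon^p}+2
\qquad\text{and}\qquad
n_\calF(\epsilon)-\left\lceil\frac{\epsilon^{-p}-1}{N_p}\right\rceil\in\{0,1\}.
\]
\end{corollary}

In particular, $n(\epsilon)\sim\epsilon^{-p}/N_p$ as $\epsilon\to0$, and
$n(\epsilon)=\Theta(1+\epsilon^{-p}/p)$ with absolute constants. We do not determine the lower-order
terms of $n(\epsilon)$.

For comparison, the upper bound of \cite{MMR} is asymptotically the best that a LOB can do. Indeed, $n$
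ticks leave an interval of weight at least $1/(n+1)$ on which every available curve is constant. A
target that drops from $\fmax$ to $\fmin$ at the weighted midpoint of this interval forces an error of
at least $\frac\Delta2(n+1)^{-1/p}$. Hence LOBs need asymptotically $N_p$ times the optimal complexity.

Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Sections~\ref{subsec:upper}
and~\ref{subsec:lower}.

\section{Uniswap v3}
\label{sec:v3}

Uniswap v3 recovers most of the advantage that the optimal mechanism has over a LOB. We use the weight
that is uniform in the logarithm of the price, which gives the same weight to every tick interval.

\begin{theorem}
\label{thm:v3}
Let $w(s)=1/(s\ln(\pmax/\pmin))$. For every $p\in[1,\infty)$, as $n\to\infty$,
\[
\err(\calU_n)=(1+o(1))\,\frac\Delta2\Bigl(\frac{p+1}2\,n\Bigr)^{-1/p}.
\]
\end{theorem}

Uniswap v3 therefore needs asymptotically $2N_p/(p+1)$ times the optimal complexity. By
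Proposition~\ref{prop:size}, this factor is $1$ for $p=1$ and about $1.15$ for $p=2$. It lies in
$(1,2\ln2]$ for every $p>1$, and it tends to $2\ln2\approx1.39$ as $p\to\infty$. The proof of the theorem
is in Section~\ref{subsec:v3}.

\section{Proofs}

We first normalize. The map $Q(x)=\min\{s:W(s)\le x\}$ is decreasing, satisfies $W(Q(x))=x$, and sends
Lebesgue measure on $[0,1]$ to $w(s)\,ds$. Replace every demand curve $g$ by the non-decreasing
function $(g\circ Q-\fmin)/\Delta$ on $[0,1]$. Then $d/\Delta$ becomes the distance of $L_p[0,1]$. The
class $\calF$ becomes the class of all non-decreasing $G\colon[0,1]\to[0,1]$, since such a $G$ comes
from $\fmin+\Delta\,G\circ W$. Let $H_t$ be the indicator function of $[t,1]$, for $0\le t\le1$.

\subsection{Proof of Theorem~\ref{thm:upper}}
\label{subsec:upper}

Let $k=n-1$ and $F_{k+1}=0$, and let $K$ be the convex hull of $F_0,\dots,F_{k+1}$. For $G\in K$, the
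curve $\fmin+\Delta\,G\circ W$ lies in $\cone(\calR_n)\cap\calF$. The distance to $K$ is a convex
continuous function on $L_p$, and every non-decreasing function with values in $[0,1]$ is an $L_p$ limit
of convex combinations of the $H_t$. It therefore suffices to approximate each $H_t$.

Since $1=F_0(t)\ge\dots\ge F_{k+1}(t)=0$, there are $j\in\{0,\dots,k\}$ and $\lambda\in[0,1]$ such that
$G=\lambda F_j+(1-\lambda)F_{j+1}$ satisfies $G(t)=\frac12$. As $G$ is non-decreasing,
$|G-H_t|^p=\psi(G)$ everywhere.

To the left of $a_j$ we have $G=\lambda F_j$. If $j\ge1$, the integral of $\psi(G)$ over this region is
$h\phi(\lambda)$, by Proposition~\ref{prop:equal}. If $j=0$, it is $h\psi(\lambda)\le h\phi(\lambda)$. To
the right of $a_j$ we have $1-G=(1-\lambda)(1-F_{j+1})$. By the symmetry of $\psi$ and $\mu$, this region
contributes at most $h\phi(1-\lambda)$. Hence
\[
\|G-H_t\|_p^p\le h\bigl(\phi(\lambda)+\phi(1-\lambda)\bigr)=2^{1-p}h=\frac{2^{-p}}{1+N_pk},
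\]
which proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{subsec:lower}

The basis functions of a general mechanism may overlap and cross, and an approximation may use many of
them at once. We deal with this in two steps. Lemma~\ref{lem:reweight} lets us replace the given weight
by one of our choice, which may depend on the basis. We then give each basis function its own copy of
$\mu$, and Lemma~\ref{lem:one} bounds the contribution of that copy regardless of the other basis
functions.

We identify a vector in $\R^M$ with a step function on $M$ equal subintervals of $[0,1]$.

\begin{lemma}[Reweighting]
\label{lem:reweight}
Let $p>1$, and let $K\subset\R^M$ be a compact convex set of non-decreasing vectors that contains the
constant vectors $0$ and $1$. Suppose that $\min_{G\in K}\|G-H_t\|_p^p\le v$ for all $t\in[0,1]$. Then
there is a non-empty $S\subset\{1,\dots,M\}$ with the following property. For every probability vector
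$m'$ on $S$ there is $G\in K$ such that $G_i=\frac12$ for some $i\in S$ and
$\sum_{i\in S}m_i'\psi(G_i)\le v$.
\end{lemma}

\begin{proof}
For $t\in[0,M]$, let $\tau_i(t)$ be the length of $[0,t]\cap[i-1,i]$. For a probability vector $m$, put
\[
\ell(m,t,G)=\sum_im_i\bigl(\tau_i(t)|G_i|^p+(1-\tau_i(t))|1-G_i|^p\bigr),
\]
and let $e(m,t)=\min_{G\in K}\ell(m,t,G)$ and $V(m)=\max_te(m,t)$. These functions are continuous. The
hypothesis says that $V\le v$ at the uniform vector. Let $m$ minimize $V$, let $v_0=V(m)\le v$, and let
$S$ be the support of $m$.

Deleting the coordinates outside $S$ does not change $V$ on vectors supported in $S$. We may therefore
assume that all $m_i$ are positive. Then $v_0>0$, and $\ell(m,t,\cdot)$ is strictly convex. Its minimizer
$G^t\in K$ is unique, and by compactness it is continuous in $t$. Let $T=\{t:e(m,t)=v_0\}$. Since
$0,1\in K$, we have $e(m,0)=e(m,M)=0$, so $T\subset(0,M)$.

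Fix $t\in T$. If $t$ and $t'$ both lie in $[i-1,i]$, then
\[
e(m,t')\le e(m,t)\le\ell(m,t,G^{t'})=e(m,t')-(t'-t)\,m_i\bigl(|G_i^{t'}|^p-|1-G_i^{t'}|^p\bigr).
\]
Letting $t'\downarrow t$ gives $G^t_i\le\frac12$ for $i=\lfloor t\rfloor+1$. Letting $t'\uparrow t$ gives
$G_i^t\ge\frac12$ for $i=\lceil t\rceil$. Since $G^t$ is non-decreasing, both coordinates equal
$\frac12$. It follows that $\ell(m',t,G^t)=\sum_im_i'\psi(G_i^t)$ for every $m'$.

It remains to show that $\ell(m',t,G^t)\le v_0$ for some $t\in T$. Suppose instead that the open set
$O=\{t:\ell(m',t,G^t)>v_0\}$ contains $T$. For small $\eta>0$, the vector $m^\eta=(1+\eta)m-\eta m'$ is
a probability vector, and
\[
e(m^\eta,t)\le\ell(m^\eta,t,G^t)=(1+\eta)\,e(m,t)-\eta\,\ell(m',t,G^t).
\]
The right side is less than $v_0$ on $O$. On the compact complement of $O$, the function $e(m,\cdot)$
is bounded away from $v_0$, so the same is true there for small $\eta$. Hence $V(m^\eta)<v_0$, which
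contradicts the choice of $m$.
\end{proof}

\begin{lemma}[One basis function]
\label{lem:one}
Let $p>1$, and partition $[0,1]$ into an initial interval $I$ and a final interval $I'$, either of which
may be empty. Let $y$ be a bounded function such that $y(z)-z$ is non-negative and non-decreasing on
$I$, and $y(z)-(1-z)$ is non-negative and non-increasing on $I'$. Then
\[
J(y):=\int y^p\,d\mu-p\int_0^1y^{p-1}\,dz\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $\frac12\in I$. Let $u=\sup I$ and $y_0(z)=\min\{z,2u-z\}$.
Proposition~\ref{prop:equal} with $\lambda=1/(2u)$ gives
\[
\int y_0^p\,d\mu=(2u)^p\phi\bigl(\tfrac1{2u}\bigr)=2u^p-(2u-1)^p=p\int_0^1y_0^{p-1}\,dz .
\]
So $J(y_0)=0$, and we show that $J(y)\ge J(y_0)$. For $z\in(\frac12,1)$ and $r\ge1$, put
\[
\Lambda(z,y)=y^p\theta(z)-py^{p-1},\qquad
q_r(z)=\tfrac1p\,\partial_r\Lambda(z,r-z)=(r-z)^{p-2}\bigl((r-z)\theta(z)-(p-1)\bigr).
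\]
By \eqref{eq:theta}, $q_r(z)\ge0$ when $r\ge2z$. Equivalently, $\Lambda(z,\cdot)$ is non-decreasing on
$[z,\infty)$. For $b\in[\frac12,1)$, direct integration gives
\[
\int_b^1q_r(z)\,dz=(r-b)^{p-1}\left[\int_{[b,1]}\Bigl(\frac{r-z}{r-b}\Bigr)^{p-1}\sigma(dz)-1\right].
\]
The bracket is non-decreasing in $r$, and by \eqref{eq:renewal} it vanishes at $r=2b$. Therefore
\begin{equation}
\label{eq:sign1}
\int_b^1q_r\le0\quad\text{if }r\le2b,\qquad\qquad\int_b^1q_r\ge0\quad\text{if }r\ge2b.
\end{equation}
This implies
\begin{equation}
\label{eq:sign2}
\int_a^bq_r\ge0\qquad\text{if }\tfrac12\le a\le b\le1\text{ and }r\ge2a.
\end{equation}
Indeed, if $r\le2b$ we apply \eqref{eq:sign1} at $a$ and at $b$ and subtract, and if $r\ge2b$ the
integrand is non-negative.

Now let $a\in[\frac12,1]$, and let $R\colon(a,1)\to[1,\infty)$ be bounded and non-increasing. By Fubini's
theorem,
\begin{multline}
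\label{eq:level}
\int_a^1\bigl[\Lambda(z,R(z)-z)-\Lambda(z,2a-z)\bigr]dz\\
=p\int_{2a}^\infty\int_{\{R>r\}}q_r(z)\,dz\,dr-p\int_1^{2a}\int_{\{R<r\}}q_r(z)\,dz\,dr\ \ge\ 0 .
\end{multline}
Here $\{R>r\}$ is an initial subinterval of $(a,1)$, to which \eqref{eq:sign2} applies, and $\{R<r\}$ is
a final subinterval, to which the first part of \eqref{eq:sign1} applies.

We split $J(y)-J(y_0)$ into four parts, each of which is non-negative.
\begin{itemize}
\item On $(u,1)$, apply \eqref{eq:level} with $a=u$ and $R(z)=y(z)+z$.
\item On $(0,\frac12)$, substitute $1-z$ for $z$ and apply \eqref{eq:level} with $a=\frac12$ and
$R(z)=y(1-z)+z$.
\item On $(\frac12,u)$, we have $y(z)\ge z=y_0(z)$, and $\Lambda(z,\cdot)$ is non-decreasing on
$[z,\infty)$.
\item At the atom of $\mu$, we have $y(\frac12)\ge\frac12=y_0(\frac12)$. \qedhere
\end{itemize}
\end{proof}

Next we sum over the basis functions. Let $F_1,\dots,F_k$ now be arbitrary continuous, piecewise linear,
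non-decreasing functions on $[0,1]$ with $F_j(0)=0$ and $F_j(1)=1$. Let
$x_j(z)=\min\{x:F_j(x)=z\}$, and let $\nu$ be the sum over $j$ of the images of $\mu$ under $x_j$. The
total mass of $\nu$ is $2N_pk$.

\begin{lemma}[All basis functions]
\label{lem:all}
Let $p>1$ and $G=b+\sum_jc_jF_j$, where $b\in\R$, $c_j\ge0$ and $G(0)\le\frac12\le G(1)$. Put
$A=\int\psi(G)\,d\nu$ and $B=\psi(G(0))+\psi(G(1))$. Then
\[
A^{1/p}+(2N_pB)^{1/p}\ge2^{1/p-1}.
\]
If $0\le G\le1$, then $A+B\ge2^{1-p}$.
\end{lemma}

\begin{proof}
Choose $x^*$ with $G(x^*)=\frac12$. Let $Y=(\min\{G,1-G\})_+$, so that $Y^p\le\psi(G)$. Define
$Y_j=Y+d_j$, where
\[
d_j(x)=c_j\int_0^x\mathbf 1_{\{G<0\}}\,dF_j\quad(x\le x^*),\qquad
d_j(x)=c_j\int_x^1\mathbf 1_{\{G>1\}}\,dF_j\quad(x>x^*).
\]
On $[0,x^*]$, the function $Y_j-c_jF_j$ starts at $Y(0)\ge0$ and has differential
$\mathbf 1_{\{G\ge0\}}(dG-c_j\,dF_j)\ge0$. In the same way, $Y_j-c_j(1-F_j)$ is non-negative and
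non-increasing on $(x^*,1]$. If $c_j>0$, Lemma~\ref{lem:one} therefore applies to
$y=(Y_j\circ x_j)/c_j$ with $I=\{z:x_j(z)\le x^*\}$. It gives
\[
\int(Y_j\circ x_j)^p\,d\mu\ \ge\ pc_j\int_0^1(Y_j\circ x_j)^{p-1}\,dz\ \ge\ pc_j\int Y^{p-1}\,dF_j,
\]
and this is trivially true if $c_j=0$. The right sides add up to
$p\int Y^{p-1}\,dG=2^{1-p}-Y(0)^p-Y(1)^p$. Hence
\begin{equation}
\label{eq:sum}
\sum_j\int(Y\circ x_j+d_j\circ x_j)^p\,d\mu+Y(0)^p+Y(1)^p\ \ge\ 2^{1-p}.
\end{equation}
If $0\le G\le1$, then every $d_j$ vanishes, and \eqref{eq:sum} says that $A+B\ge2^{1-p}$.

In general $0\le d_j\le\max\{\alpha_j,\beta_j\}$, where $\alpha_j=c_j\int\mathbf 1_{\{G<0\}}dF_j$ and
$\beta_j=c_j\int\mathbf 1_{\{G>1\}}dF_j$. We have $\sum_j\alpha_j=(-G(0))_+$ and
$\sum_j\beta_j=(G(1)-1)_+$. Therefore
\[
\sum_j\int(d_j\circ x_j)^p\,d\mu+Y(0)^p+Y(1)^p
\le2N_p\bigl((-G(0))_+^p+(G(1)-1)_+^p+Y(0)^p+Y(1)^p\bigr)=2N_pB .
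\]
By Minkowski's inequality, the $p$th root of the left side of \eqref{eq:sum} is then at most
$A^{1/p}+(2N_pB)^{1/p}$.
\end{proof}

We now prove the theorem. Let $E=\err(\calG)/\Delta$ for \eqref{eq:lowA} and \eqref{eq:lowB}, and let
$E=\err_\calF(\calG)/\Delta$ for the in-range statements. We may assume that $E<\infty$. Take $k=n$,
except for the last statement of the theorem, where we take $k=n-1$. In that case one basis function is
constant, because a sum of non-increasing functions is constant only if every term is. So in all cases
there are fixed bounded non-decreasing functions $F_1,\dots,F_k$ such that every normalized curve of
$\cone(\calG)$ has the form
\begin{equation}
\label{eq:form}
G=b+\sum_{j=1}^kc_jF_j,\qquad b\in\R,\quad c_j\ge0 .
\end{equation}

\paragraph{Discretization} Fix $M$, and replace each $F_j$ by its averages over $M$ equal subintervals.
Averaging is a linear contraction of $L_p$. It preserves monotonicity and the range $[0,1]$, and it moves
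$H_t$ by at most $M^{-1/p}$. So for every $t$, some vector $G$ of the form \eqref{eq:form} satisfies
\[
\|G-H_t\|_p^p\le v:=(E+2M^{-1/p})^p .
\]
These vectors lie in a box $[-L,1+L]^M$, and we can take $L=0$ for the in-range statements. Let $K$ be
the set of all vectors of the form \eqref{eq:form} in this box. It is a polytope containing $0$ and $1$.
We claim that, in the respective cases,
\begin{equation}
\label{eq:goal}
v^{1/p}\ge\frac{N_p^{-1/p}}{2(k^{1/p}+2^{1/p})},\qquad
v\ge\frac{2^{-p}}{2(p+1)k},\qquad
v\ge\frac{2^{-p}}{1+N_pk}.
\end{equation}
The theorem follows on letting $M\to\infty$.

The proof of \eqref{eq:goal} uses only that every $H_t$ is within distance $v^{1/p}$ of $K$. It suffices
to treat $p>1$. For $p=1$ we use $\|G-H_t\|_{p'}^{p'}\le(1+L)^{p'-1}\|G-H_t\|_1$, apply the result with
exponent $p'>1$, and let $p'\downarrow1$. Then $N_{p'}\to N_1$ by Proposition~\ref{prop:size}.

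\paragraph{Change of weight} Apply Lemma~\ref{lem:reweight}. If $|S|=1$, then $v\ge2^{-p}$, which implies
\eqref{eq:goal}. Otherwise, place the elements of $S$ in order at equally spaced nodes from $0$ to $1$.
Regard each vector as the piecewise linear function that interpolates its coordinates in $S$. After
shifting and scaling the $F_j$, we may assume in \eqref{eq:form} that $F_j(0)=0$ and $F_j(1)=1$. (If some
$F_j$ has become constant, absorb it into $b$ and replace it by $F_j(x)=x$ with coefficient zero.)

Given a probability measure $\pi$ on $[0,1]$, form $m'$ by splitting the mass at each point between the
two adjacent nodes, with the weights of linear interpolation. The function $G$ supplied by
Lemma~\ref{lem:reweight} is non-decreasing and equals $\frac12$ at a node. Between consecutive nodes it
therefore stays on one side of $\frac12$, so $\psi(G)$ is convex there. Thus
$\int\psi(G)\,d\pi\le\sum_im_i'\psi(G_i)$. We have shown that \emph{for every probability measure $\pi$
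there is $G\in K$ with}
\begin{equation}
\label{eq:pi}
G(0)\le\tfrac12\le G(1)\qquad\text{and}\qquad\int\psi(G)\,d\pi\le v .
\end{equation}
Each bound in \eqref{eq:goal} comes from one choice of $\pi$. Below, $\delta_x$ is a unit mass at $x$.

\paragraph{The first bound} Let $\gamma=k^{1/p}/(k^{1/p}+2^{1/p})$ and
$\pi=\gamma\frac{\nu}{2N_pk}+(1-\gamma)\frac{\delta_0+\delta_1}2$. By \eqref{eq:pi}, concavity of the
$p$th root, and Lemma~\ref{lem:all},
\[
v^{1/p}\ge\gamma\Bigl(\frac A{2N_pk}\Bigr)^{1/p}+(1-\gamma)\Bigl(\frac B2\Bigr)^{1/p}
=\frac{A^{1/p}+(2N_pB)^{1/p}}{(2N_p)^{1/p}(k^{1/p}+2^{1/p})}
\ge\frac{N_p^{-1/p}}{2(k^{1/p}+2^{1/p})}.
\]

\paragraph{The second bound} Let $\pi=\frac1k\sum_jdF_j$. If $G$ is constant, then $v\ge2^{-p}$.
Otherwise, since $c_j\le G(1)-G(0)$, we have $dG\le k(G(1)-G(0))\,d\pi$. So $kv$ is at least the mean of
$\psi$ over $[G(0),G(1)]$.

The mean of $\psi$ over any interval $[\alpha,\frac12]$ is at least $2^{-p-1}/(p+1)$. For $\alpha\ge0$, it
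is at least the mean over $[0,\frac12]$, which is twice this number. For $-\frac12\le\alpha<0$, the
integral is at least this number and the length is at most $1$. For $\alpha<-\frac12$, the additional
points have $\psi\ge2^{-p}$. By symmetry the same bound holds on intervals $[\frac12,\beta]$. Hence
$kv\ge2^{-p-1}/(p+1)$.

\paragraph{The third bound} Here $0\le G\le1$. Let $\pi=(\nu+\delta_0+\delta_1)/(2N_pk+2)$. By
\eqref{eq:pi} and Lemma~\ref{lem:all},
\[
v\ge\frac{A+B}{2N_pk+2}\ge\frac{2^{-p}}{1+N_pk}.
\]
This completes the proof of \eqref{eq:goal} and of the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:v3}}
\label{subsec:v3}

Let $k=n-1$ and $\rho=(\pmax/\pmin)^{1/(2k)}$. After the change of variable and rescaling, the
non-constant basis functions become $F_1,\dots,F_k$, where $F_j$ rises from $0$ to $1$ on the cell
$[\frac{j-1}k,\frac jk]$. At relative position $z\in[0,1]$ in this cell, its value is
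$(\rho^z-1)/(\rho-1)=z+o(1)$, uniformly in $z$.

Put $U(\lambda)=\int_0^1[\psi(\lambda z)+\psi((1-\lambda)z)]\,dz$, so that $U(\lambda)=U(1-\lambda)$. For
$\frac12\le\lambda\le1$,
\begin{equation}
\label{eq:U}
U(\lambda)=\frac{2^{-p}+(1-\lambda)^p(2\lambda-1)}{(p+1)\lambda}\le\frac{2^{1-p}}{p+1},
\end{equation}
with equality only at $\lambda=\frac12$. For the upper bound, set $F_0=1$ and $F_{k+1}=0$, and
approximate $H_t$ by $G=\lambda F_j+(1-\lambda)F_{j+1}$ with $G(t)=\frac12$, as in
Section~\ref{subsec:upper}. Then, uniformly in $t$,
\[
k\,\|G-H_t\|_p^p\le U(\lambda)+o(1)\le\frac{2^{1-p}}{p+1}+o(1).
\]

For the lower bound, take $t=\lfloor k/2\rfloor/k$, and let $G$ be any normalized curve of the mechanism
with $\|G-H_t\|_p^p\le1/k$. Since $G$ is non-decreasing and $t\to\frac12$, we must have
$G(t-\frac1k)\ge-o(1)$ and $G(t+\frac1k)\le1+o(1)$. Let $\lambda=G(t)$, which is therefore bounded. On
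the cell to the left of $t$ we have $G\ge\lambda z-o(1)$. On the cell to the right we have
$1-G\ge(1-\lambda)(1-z)-o(1)$. Hence
\[
k\,\|G-H_t\|_p^p\ge\frac{\lambda_+^p+(1-\lambda)_+^p}{p+1}-o(1)\ge\frac{2^{1-p}}{p+1}-o(1).
\]
The two bounds give $(\err(\calU_n)/\Delta)^p\sim2^{1-p}/((p+1)n)$, as claimed. \qed

\appendix

\section{Deferred Proofs of Section~\ref{subsec:constant}}
\label{app}

For $p=1$ we have $\sigma=\delta_1$, $N_1=1$ and $\mu=2\delta_{1/2}$, and the claims about this case are
immediate. Assume from now on that $p>1$.

\begin{proof}[Proof of Proposition~\ref{prop:equal}]
By \eqref{eq:renewal} at $u=\frac12$, we have $D\le\int(2-2z)^{p-1}\sigma(dz)=1$. So $\mu$ is
non-negative. Its mass is $2\int\theta+2-2D=2N_p$.

Write \eqref{eq:renewal} as $\int_{[u,1]}(2u-z)^{p-1}\sigma(dz)=u^{p-1}$, and integrate over
$u\in[a,1]$, where $\frac12\le a\le1$. This gives $\int_{[a,1]}[z^p-(2a-z)^p]\,\sigma(dz)=2-2a^p$.
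Removing the atom at $1$, we get
\begin{equation}
\label{eq:int}
\int_a^1\bigl[z^p-(2a-z)^p\bigr]\theta(z)\,dz=1-2a^p+(2a-1)^p .
\end{equation}
We have $\int(1-z)^p\theta(z)\,dz=2^{-p}D$. Together with \eqref{eq:int} at $a=\frac12$, this yields
\[
\int z^p\,d\mu=\int_{1/2}^1\bigl[z^p+(1-z)^p\bigr]\theta(z)\,dz+2^{-p}(2-2D)
=(1-2^{1-p})+2^{1-p}D+2^{1-p}(1-D)=1 .
\]
This proves the required identity for $\lambda\le\frac12$. Subtracting \eqref{eq:int} gives
\[
\int\min\{z,2a-z\}^p\,d\mu=2a^p-(2a-1)^p .
\]
For $\lambda\ge\frac12$, take $a=1/(2\lambda)$ and multiply by $\lambda^p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
For $p=2$, the equality in \eqref{eq:theta} reads $u^2\theta(u)=1+\int_u^1z\theta(z)\,dz$. Its unique
solution is $\theta(z)=z^{-3}$. Thus
\[
N_2=1+\int_{1/2}^1\bigl(1-4(1-z)^2\bigr)z^{-3}\,dz=\tfrac92-4\ln2 .
\]

For general $p$, integrate \eqref{eq:renewal} against $du/u$ over $[\frac12,1]$ and substitute
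$b=z/u-1$. We obtain
\[
\ln2=\int P(z)\,\sigma(dz),\qquad\text{where}\qquad P(z)=\int_0^{2z-1}\frac{(1-b)^{p-1}}{1+b}\,db .
\]
Since $1-b\le1/(1+b)\le1$,
\[
\frac{1-(2-2z)^p}{p+1}\le\frac{1-(2-2z)^{p+1}}{p+1}\le P(z)\le\frac{1-(2-2z)^p}p .
\]
By \eqref{eq:N}, this gives $p\ln2\le N_p\le(p+1)\ln2$. Treating the atom at $1$ separately, we also get
$0\le N_p-1\le(p+1)(\ln2-P(1))$, and the right side tends to $0$ as $p\downarrow1$.

Finally, let $U$ be the function in \eqref{eq:U}. By Proposition~\ref{prop:equal} and the symmetry of
$\mu$,
\[
\int U\,d\mu=2\int_0^1\phi(z)\,dz=2^{1-p}.
\]
By \eqref{eq:theta}, $\mu$ is not concentrated at $\frac12$. So \eqref{eq:U} gives
$2^{1-p}<2N_p\cdot2^{1-p}/(p+1)$, that is, $N_p>(p+1)/2$.
\end{proof}

\end{document}
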